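\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\de}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The singular Liouville problem in the disc]{All solutions of the singular Liouville problem in the disc and their Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in closed form, all solutions of
\[
\begin{cases}
-\Delta u=\mu|x|^\alpha e^u&\text{in }B_1,\\
u=0&\text{on }\de B_1,
\end{cases}
\]
where $B_1$ is the unit disc, for every $\alpha>0$ and $\mu>0$. If $\kappa=\frac12\sqrt{(2+\alpha)^2-2\mu}$ is real, there are exactly $\lceil\kappa\rceil+1$ solutions up to rotations: the radial ones, and one with $k$-fold symmetry for each integer $1\le k<\kappa$. The latter is nondegenerate up to rotations and has Morse index $2k-1$. The exact count was previously known for small $\mu$. The proof shows that the normal derivative of a solution is a periodic travelling wave of the Benjamin--Ono equation. We also obtain exact multiplicity results for the mean field equation and for the nonlinearity $(1+u/p)^p$ with $p$ large.
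\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\mu|x|^\alpha e^u&\text{in }B_1,\\
u=0&\text{on }\de B_1,
\end{cases}
\end{equation}
where $\alpha>0$, $\mu>0$ and $B_1$ is the unit disc of $\R^2=\C$. We write $x=z=re^{i\theta}$. Solutions are classical. They are positive, belong to $C^2(\bar B_1)$, and are smooth in $\bar B_1\setminus\{0\}$. Adding $\alpha\log|x|$ to $u$ turns \eqref{P} into the Liouville equation with a point source at the origin, which appears in the study of conical metrics and of vortices. Throughout the paper
\begin{equation}\label{par}
\beta=\frac{2+\alpha}2,\qquad \kappa=\sqrt{\beta^2-\frac\mu2},\qquad \mu_k=2(\beta^2-k^2).
\end{equation}
It is known that \eqref{P} is solvable only for $\mu\le2\beta^2$, and that its radial solutions are
\begin{equation}\label{rad}
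u_\pm=2\log\frac{2\beta}{(\beta\pm\kappa)+(\beta\mp\kappa)r^{2\beta}}.
\end{equation}

Nonradial solutions with several peaks were constructed for small $\mu$ by del Pino, Kowalczyk and Musso \cite{DKM}. The position of the peaks was studied in \cite{BMo,Ba}. Gladiali, Grossi and Neves \cite{GGN} considered the whole range of $\mu$, within a bifurcation theory for equations $-\Delta u=|x|^\alpha f(\lambda,u)$. They computed the Morse index of $u_-$ and proved that a global branch of nonradial solutions leaves $u_-$ at each $\mu_k$ with $1\le k<\beta$. This gives \emph{at least} $k$ nonradial solutions for $0<\mu<\mu_k$ \cite[Theorem 1.6]{GGN}.

The strongest upper bound we know is due to Chen, Li, Li and Wei \cite{CLLW}. By blow-up analysis they proved that, \emph{for $\mu$ sufficiently small}, problem \eqref{P} has exactly $\lceil\alpha/2\rceil+2$ solutions up to rotations, and that these are nondegenerate up to rotations. These results leave room, at intermediate values of $\mu$, for turning points, secondary bifurcations and components not attached to the radial solutions.

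Our main result solves \eqref{P} for all values of the parameters.

\begin{theorem}\label{T1}
Let $\alpha>0$ and $0<\mu\le2\beta^2$. The solutions of \eqref{P} are precisely $u_+$, $u_-$ and the functions
\begin{equation}\label{uk}
u_{k,a}(z)=2\log\frac{2\beta(\beta^2-k^2)\,|1-az^k|^2}
{(\beta-\kappa)|z|^{2\beta}\left|\beta+k-(\beta-k)az^k\right|^2+(\beta+\kappa)\left|\beta-k-(\beta+k)az^k\right|^2},
\end{equation}
where
\begin{equation}\label{ka}
k\in\N,\quad 1\le k<\kappa,\qquad a\in\C,\quad |a|^2=\frac{\kappa-k}{\kappa+k}.
\end{equation}
The functions $u_{k,a}$ are nonradial and pairwise distinct, and those with the same $k$ are rotations of each other. In particular \eqref{P} has exactly $\lceil\kappa\rceil+1$ solutions up to rotations.
\end{theorem}

We write $u_k$ for $u_{k,a}$ with $a>0$. Since $k<\kappa$ is equivalent to $\mu<\mu_k$, the lower bound of \cite{GGN} is the exact number for every $\mu$. All solutions are radial when $\mu\ge\mu_1=\alpha(\alpha+4)/2$, and for no smaller $\mu$. The count of \cite{CLLW} holds exactly for $0<\mu<\mu_{\lceil\alpha/2\rceil}$.

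Modulo rotations, the $k$-th branch is a smooth graph over $(0,\mu_k)$. As $\mu\to\mu_k$ we have $a\to0$ and $u_k\to u_-$. As $\mu\to0$, formula \eqref{uk} gives
\[
u_k\to4\log\left|\frac{1-a_k^*z^k}{z^k-a_k^*}\right|,\qquad a_k^*=\sqrt{\frac{\beta-k}{\beta+k}},
\]
which is the polygonal profile of \cite{CLLW}.

Next we describe the linearized operator $L_u=-\Delta-\mu|x|^\alpha e^u$ with Dirichlet boundary conditions. The Morse index $m(u)$ is the number of its negative eigenvalues, counted with multiplicity. It is known that $m(u_+)=0$ and, for $\kappa>0$, that $m(u_-)=2\lceil\kappa\rceil-1$; see \cite{GGN}.

\begin{theorem}\label{T2}
Let $1\le k<\beta$ be an integer and $0<\mu<\mu_k$. Then the kernel of $L_{u_k}$ is spanned by $\de_\theta u_k$, and
\[
m(u_k)=2k-1.
\]
\end{theorem}

The mass and the energy
\[
M(u)=\mu\int_{B_1}|x|^\alpha e^u\,dx,\qquad J(u)=\frac12\int_{B_1}|\nabla u|^2\,dx-M(u)
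\]
can also be computed.

\begin{proposition}\label{P3}
Set $\ell=0,k,\kappa$ for $u=u_+,u_k,u_-$ respectively. Then
\[
M(u)=4\pi(\beta-\kappa+2\ell),\qquad J(u)=J(u_+)+16\pi\int_0^\kappa\frac{s\min\{s,\ell\}}{\beta^2-s^2}\,ds.
\]
In particular, for $\mu<2\beta^2$ both $M$ and $J$ increase strictly along the list $u_+,u_1,\dots,u_{\lceil\kappa\rceil-1},u_-$.
\end{proposition}

This settles the corresponding mean field problem
\begin{equation}\label{MF}
-\Delta u=\rho\,\frac{|x|^\alpha e^u}{\int_{B_1}|x|^\alpha e^u\,dx}\ \text{ in }B_1,\qquad u=0\ \text{ on }\de B_1,
\end{equation}
for which uniqueness was known when $\rho<8\pi$ \cite{BL}, and nonexistence when $\rho\ge8\pi\beta$ \cite{BMa}.

\begin{theorem}\label{T4}
For $0<\rho<8\pi\beta$, problem \eqref{MF} has exactly one radial solution. Up to rotations, it has exactly one further solution for each integer $k\ge1$ such that
\[
8\pi k<\rho<4\pi(\beta+k),
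\]
namely $u_k$ with $\kappa=\beta+2k-\rho/(4\pi)$. There are no other solutions for any $\rho>0$.
\end{theorem}

Our method relies on the exponential, and we do not obtain a classification for the general nonlinearities of \cite{GGN}. However, Theorem \ref{T2} lets us transfer the count to another example considered there, the nonlinearity $\lambda(1+s)^p$, when $p$ is large. After rescaling, that problem reads
\begin{equation}\label{Pp}
-\Delta u=\mu|x|^\alpha\Big(1+\frac up\Big)^p,\quad u>0\ \text{ in }B_1,\qquad u=0\ \text{ on }\de B_1.
\end{equation}

\begin{theorem}\label{T5}
Let $0<\mu<2\beta^2$ and $\kappa\notin\N$. There is $p_0=p_0(\alpha,\mu)$ such that, for $p\ge p_0$, problem \eqref{Pp} has exactly $\lceil\kappa\rceil+1$ solutions up to rotations. Two are radial. For each integer $1\le k<\kappa$, one is nonradial, has Morse index $2k-1$ and converges to $u_k$ as $p\to\infty$.
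\end{theorem}

We now explain the idea of the proof. To a solution of the Liouville equation one classically associates a holomorphic function, the Schwarzian derivative of its developing map. This function was used, for example, in \cite{NS}, and recently for a Robin problem in the disc in \cite{DHP}. We observe that under the Dirichlet condition its real and imaginary parts on $\de B_1$ are both expressed through $\de_ru$. As they are conjugate functions, we obtain a closed equation for $\de_ru$. Precisely, $w=\frac12(\kappa-\beta)-\frac14\de_ru$ satisfies
\begin{equation}\label{BO}
\Lambda w+\kappa w=w^2\qquad\text{on }\de B_1,
\end{equation}
where $\Lambda e^{in\theta}=|n|e^{in\theta}$. This is the equation for periodic travelling waves of the Benjamin--Ono equation. Its solutions were found by Benjamin \cite{Be}, and Amick and Toland \cite{AT} proved that there are no others.

The reduction of \eqref{P} to \eqref{BO} appears to be new. The equation $D^2y=(\beta^2/4+DF)y$, $D=z\de_z$, which lies behind \eqref{uk} (with $F$ as in \eqref{F} below), is of the Darboux type that \cite{CLLW} use to locate the blow-up points. Explicit polygonal solutions with a point source in the whole plane were given by Crowdy \cite{Cr}.

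Section \ref{S2} treats \eqref{BO} and its linearization. Section \ref{S3} contains the proofs of Theorem \ref{T1}, Proposition \ref{P3} and Theorem \ref{T4}. Theorems \ref{T2} and \ref{T5} are proved in Sections \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

We set
\[
D=z\de_z=\tfrac12(r\de_r-i\de_\theta),\qquad \bar D=\bar z\de_{\bar z},\qquad\text{so that}\qquad 4D\bar D=r^2\Delta.
\]
On $\de B_1$ a prime denotes $\de_\theta$. A smooth real function $w$ on $\de B_1$ is identified with its harmonic extension, so that $\Lambda w=\de_rw$. Its \emph{holomorphic completion} is the holomorphic function $F=w+iv$ with $v(0)=0$. It is smooth in $\bar B_1$, and the Cauchy--Riemann equations give
\begin{equation}\label{CR}
v'=\Lambda w,\qquad w'=-\Lambda v,\qquad DF=\Lambda w-iw'\qquad\text{on }\de B_1.
\end{equation}

\begin{lemma}\label{L1}
Let $P$ be holomorphic in $B_1$ and continuous in $\bar B_1$. If $\im P=-q'$ on $\de B_1$ for a smooth real function $q$, then $\re P=P(0)+\Lambda q$ on $\de B_1$.
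\end{lemma}

\begin{proof}
Let $Q$ be the holomorphic completion of $q$. By \eqref{CR}, $P-DQ$ is real on $\de B_1$. Hence it is constant, and its value at the origin is $P(0)$.
\end{proof}

\begin{lemma}\label{L2}
Let $w>0$ solve \eqref{BO}, and let $h$ be a smooth real function with $\Lambda h=(w-\kappa)h$ on $\de B_1$ and $h(0)=0$. Then $h\equiv0$.
\end{lemma}

\begin{proof}
Let $c=\max_{\de B_1}h/w$. The harmonic function $cw-h$ is nonnegative and vanishes at a point of $\de B_1$. At that point its normal derivative is $(w-\kappa)(cw-h)=0$. By Hopf's lemma $h=cw$, and $h(0)=0$ gives $c=0$.
\end{proof}

The next result is the periodic case of the theorem of Amick and Toland \cite{AT}. The proof follows their idea of deriving a Riccati equation for $F$. We include it because we shall need to linearize it.

\begin{proposition}\label{AT}
Let $\kappa\ge0$, let $w$ be a smooth real solution of \eqref{BO}, and let $F$ be its holomorphic completion. Then
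\begin{equation}\label{F}
F\equiv0,\qquad F\equiv\kappa,\qquad\text{or}\qquad F=k\,\frac{1+az^k}{1-az^k}\ \text{ with $k,a$ as in \eqref{ka}}.
\end{equation}
Conversely, each $F$ in \eqref{F} satisfies, with $\ell=F(0)$ and $w=\re F$,
\begin{align}
&2DF=F^2-\ell^2&&\text{in }\bar B_1,\label{Fa}\\
&|F|^2+\ell^2=2\kappa w&&\text{on }\de B_1,\label{Fb}\\
&DF=w(F-\kappa),\quad |F-\kappa|^2=\kappa^2-\ell^2&&\text{on }\de B_1,\label{Fc}
\end{align}
and $w$ solves \eqref{BO}.
\end{proposition}

\begin{proof}
The constant solutions are $0$ and $\kappa$, so assume that $w$ is not constant. At a minimum point of $w$, Hopf's lemma gives $w(w-\kappa)=\Lambda w<0$. Hence $w>0$ in $\bar B_1$.

Write $F=w+iv$, and set $G=DF-\frac12F^2$ and $h=\im G$. By \eqref{CR} and \eqref{BO}, on $\de B_1$ we have $v'=w(w-\kappa)$ and
\begin{equation}\label{G}
\re G=\tfrac12(w^2+v^2)-\kappa w,\qquad h=-w'-wv.
\end{equation}
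Therefore
\[
-\Lambda h=(\re G)'=(w-\kappa)w'+vw(w-\kappa)=-(w-\kappa)h.
\]
Since $G(0)=-\ell^2/2$ is real, Lemma \ref{L2} gives $h\equiv0$. Thus $G\equiv-\ell^2/2$. This is \eqref{Fa}, and \eqref{Fb} then follows from \eqref{G}.

As $\re F>0$, the function $S=(F-\ell)/(F+\ell)$ is holomorphic, with $|S|<1$ in $\bar B_1$ and $S\not\equiv0$. By \eqref{Fa}, $DS=\ell S$. Comparing Taylor coefficients, we find that $\ell=k$ is a positive integer and $S=az^k$ with $0<|a|<1$. For $F=k(1+S)/(1-S)$, condition \eqref{Fb} reads
\[
k(1+|a|^2)=\kappa(1-|a|^2),
\]
which is \eqref{ka}.

The same computations show that every $F$ in \eqref{F} satisfies \eqref{Fa} and \eqref{Fb}. These imply \eqref{Fc}, and the real part of the first identity in \eqref{Fc} is \eqref{BO}.
\end{proof}

\begin{proposition}\label{lin}
Let $w$ be a nonconstant solution of \eqref{BO}. Every smooth real solution of
\begin{equation}\label{BOlin}
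\Lambda\omega=(2w-\kappa)\omega\qquad\text{on }\de B_1
\end{equation}
is a multiple of $w'$.
\end{proposition}

\begin{proof}
We have $F=w+iv=k(1+S)/(1-S)$ with $S=az^k$, $a\ne0$. Let $\Phi=\omega+i\tau$ be the holomorphic completion of $\omega$, and set $\Gamma=D\Phi-F\Phi$ and $h=\im\Gamma$. On $\de B_1$ we have $\tau'=(2w-\kappa)\omega$, and so
\begin{equation}\label{Gam}
\re\Gamma=(w-\kappa)\omega+v\tau=\re\big[(\bar F-\kappa)\Phi\big],\qquad h=-\omega'-w\tau-v\omega.
\end{equation}
By \eqref{Fc}, $w'=-wv$ and $v'=w(w-\kappa)$. Hence
\begin{align*}
-\Lambda h=(\re\Gamma)'&=-wv\omega+(w-\kappa)\omega'+w(w-\kappa)\tau+v(2w-\kappa)\omega\\
&=-(w-\kappa)h.
\end{align*}
Since $\Gamma(0)=-k\Phi(0)$ is real, Lemma \ref{L2} gives $\Gamma\equiv-k\Phi(0)$. In terms of $\Psi=(1-S)^2\Phi$ this reads
\[
D\Psi-k\Psi=-k\Phi(0)(1-S)^2.
\]
The coefficient of $z^k$ is $0$ on the left and $2ka\Phi(0)$ on the right. So $\Phi(0)=0$, $\Gamma\equiv0$, and $\Psi$ is a multiple of $z^k$. Since $DF=2k^2S/(1-S)^2$, it follows that $\Phi=c\,DF$ for some $c\in\C$.

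Finally, \eqref{Gam} and \eqref{Fc} give $0=\re\Gamma=(\re c)(\kappa^2-k^2)w$ on $\de B_1$. Thus $c$ is purely imaginary, and $\Phi$ is a real multiple of $iDF=\de_\theta F$.
\end{proof}

We shall also use uniqueness for the Cauchy problem.

\begin{lemma}\label{UC}
If $\phi\in C^2(\bar B_1)$ satisfies $|\Delta\phi|\le C|\phi|$ in $B_1$ and $\phi=\de_r\phi=0$ on $\de B_1$, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
The extension of $\phi$ by zero belongs to $H^2(\R^2)$, satisfies the same inequality and vanishes on an open set. Carleman's unique continuation theorem \cite{Ca} applies.
\end{proof}

\section{The classification result}\label{S3}

We first reduce \eqref{P} to the boundary.

\begin{proposition}\label{red}
Let $u$ solve \eqref{P}. Then $\mu\le2\beta^2$, and the function
\begin{equation}\label{wu}
w_u=\frac{\kappa-\beta}2-\frac14\,\de_ru\big|_{\de B_1}
\end{equation}
solves \eqref{BO}. For fixed $\mu$, the map $u\mapsto w_u$ is injective.
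\end{proposition}

\begin{proof}
Set $K=\frac\mu4r^{2\beta}e^u$. In $B_1\setminus\{0\}$ we have
\begin{equation}\label{K}
D\bar Du=-K,\qquad DK=(\beta+Du)K.
\end{equation}
Consider
\[
P=(\beta+Du)^2-2D^2u.
\]
By \eqref{K}, $\bar DP=-2(\beta+Du)K+2DK=0$. Since $u\in C^2(\bar B_1)$, the function $P$ is continuous in $\bar B_1$, with $P(0)=\beta^2$. Hence $P$ is holomorphic in $B_1$.

On $\de B_1$ we have $u=u_\theta=u_{\theta\theta}=0$, so the equation gives $(r\de_r)^2u=-\mu$. Therefore $Du=\frac12u_r$ and $D^2u=-\frac\mu4-\frac i2u_{r\theta}$ there. With $g=-\beta-\frac12u_r$ we obtain
\[
P=g^2+\frac\mu2-2ig'\qquad\text{on }\de B_1.
\]
Lemma \ref{L1} now gives
\begin{equation}\label{g}
2\Lambda g=g^2-\Big(\beta^2-\frac\mu2\Big).
\end{equation}
The left-hand side has mean zero, so $\mu\le2\beta^2$. Substituting $g=2w_u-\kappa$ in \eqref{g} yields \eqref{BO}. Injectivity follows from Lemma \ref{UC}, applied to the difference of two solutions.
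\end{proof}

Conversely, every solution of \eqref{BO} comes from a solution of \eqref{P}.

\begin{proposition}\label{rec}
Let $0<\mu\le2\beta^2$, let $F$ be one of the functions \eqref{F}, and let $\ell=F(0)$. Then
\begin{equation}\label{uF}
e^{-u/2}=c_+r^{2\beta}|\beta+F|^2+c_-|\beta-F|^2,\qquad c_\pm=\frac{\beta\mp\kappa}{2\beta(\beta^2-\ell^2)},
\end{equation}
defines a solution $u$ of \eqref{P}, and $w_u=\re F$ on $\de B_1$.
\end{proposition}

\begin{proof}
We have $0\le\ell\le\kappa<\beta$, so $c_\pm>0$. The right-hand side of \eqref{uF} is positive in $\bar B_1$, because $\beta+F$ and $\beta-F$ have no common zero and $F(0)\ne\beta$. It is of class $C^2$ because $2\beta>2$.

Put $d=\beta^2-\ell^2$ and $\varphi=r^{-\beta}e^{-u/2}$. Locally in $B_1\setminus\{0\}$,
\[
\varphi=c_+|y_+|^2+c_-|y_-|^2,\qquad y_\pm=z^{\pm\beta/2}(\beta\pm F).
\]
By \eqref{Fa},
\[
y_-Dy_+-y_+Dy_-=\beta(\beta^2-F^2)+2\beta DF=\beta d.
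\]
Since $y_\pm$ are holomorphic, Lagrange's identity gives
\[
\varphi^2D\bar D\log\varphi=\varphi D\bar D\varphi-|D\varphi|^2=c_+c_-\beta^2d^2=\frac{\beta^2-\kappa^2}4=\frac\mu8.
\]
As $D\bar D\log\varphi=-\frac18r^2\Delta u$ and $\varphi^{-2}=r^{2\beta}e^u$, this is the equation in \eqref{P}.

We turn to the boundary values. Let $w=\re F$. We have $c_++c_-=1/d$ and $c_+-c_-=-\kappa/(\beta d)$, while \eqref{Fb} says that $\beta^2+|F|^2=d+2\kappa w$ on $\de B_1$. Hence, on $\de B_1$,
\[
\varphi=\frac{\beta^2+|F|^2-2\kappa w}{d}=1,
\]
so $u=0$ there. Using also \eqref{Fc},
\begin{align*}
\varphi_r&=\beta\big(c_+|\beta+F|^2-c_-|\beta-F|^2\big)+\frac2d\re\big[(\bar F-\kappa)DF\big]\\
&=\frac{-\kappa(d+2\kappa w)+2\beta^2w+2(\kappa^2-\ell^2)w}{d}=2w-\kappa.
\end{align*}
Since $\varphi_r=-\beta-\frac12u_r$ on $\de B_1$, we conclude that $w_u=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
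By Propositions \ref{AT}, \ref{red} and \ref{rec}, formula \eqref{uF} is a bijection between the list \eqref{F} and the solutions of \eqref{P}. The choices $F\equiv0$ and $F\equiv\kappa$ give $u_+$ and $u_-$. For the remaining ones,
\[
\beta\pm F=\frac{\beta\pm k-(\beta\mp k)az^k}{1-az^k},
\]
and \eqref{uF} becomes \eqref{uk}. These solutions are nonradial since $w_u$ is not constant, and a rotation changes only the argument of $a$. For $\kappa>0$ there are $\lceil\kappa\rceil-1$ admissible values of $k$ and two radial solutions. For $\kappa=0$ the only solution is $u_+=u_-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
The mean value of $w_u$ is $F(0)=\ell$. By \eqref{wu},
\[
M(u)=-\int_{\de B_1}u_r\,d\theta=4\pi(\beta-\kappa)+8\pi\ell.
\]
Along a smooth curve of solutions $dJ/d\mu=-M/\mu$, that is, $dJ/d\kappa=2\kappa M/(\beta^2-\kappa^2)$. To reach $u_k$, follow $u_-$ from $\kappa=0$, where it equals $u_+$, up to $\kappa=k$, and then follow $u_k$. At the point of this path with parameter $s$, the mass exceeds that of $u_+$ by $8\pi\min\{s,k\}$. Integrating gives the formula for $J(u_k)$. The same argument applies to $u_-$.
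\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
A function $u$ solves \eqref{MF} if and only if it solves \eqref{P} for some $\mu>0$ and $M(u)=\rho$. The masses $4\pi(\beta\mp\kappa)$ of $u_\pm$, for $0\le\kappa<\beta$, cover $(0,8\pi\beta)$ exactly once. The mass $4\pi(\beta+2k-\kappa)$ of $u_k$, for $k<\kappa<\beta$, covers $(8\pi k,4\pi(\beta+k))$ exactly once.
\end{proof}

\section{Nondegeneracy and Morse index}\label{S4}

We recall from \cite{GGN} the spectrum at the radial solutions, in the form we need.

\begin{lemma}\label{L4}
Let $0<\kappa<\beta$. The operator $L_{u_+}$ is positive definite. On functions of the form $\chi(r)\cos n\theta$, $n\ge0$, the operator $L_{u_-}$ has exactly one negative eigenvalue if $n<\kappa$ and none otherwise, and it has a kernel, of dimension one, exactly when $n=\kappa$. The same holds for $\chi(r)\sin n\theta$, $n\ge1$.
\end{lemma}

\begin{proof}
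With $\delta_\pm=(\beta\pm\kappa)/(\beta\mp\kappa)$, the potential of $L_{u_\pm}$ is $8\beta^2\delta_\pm r^{2\beta-2}(\delta_\pm+r^{2\beta})^{-2}$. In the mode $n$, the solution of the linearized equation that is regular at the origin is
\[
\chi_n(r)=r^n\Big(n+\beta\,\frac{\delta_\pm-r^{2\beta}}{\delta_\pm+r^{2\beta}}\Big).
\]
The bracket decreases strictly from $n+\beta$ to $n\pm\kappa$ on $[0,1]$. The claims follow from Sturm's oscillation theorem.
\end{proof}

For $k\ge1$, let $X_k$ be the Banach space of continuous functions on $\bar B_1$ that vanish on $\de B_1$, are even in $\theta$ and are $2\pi/k$-periodic in $\theta$.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the kernel.} Let $u=u_k$, and let $\phi\in H_0^1(B_1)$ satisfy $L_u\phi=0$. Then $\phi\in C^2(\bar B_1)$, it is smooth away from the origin, and $D\bar D\phi=-K\phi$. Set
\[
\dot P=2(\beta+Du)D\phi-2D^2\phi.
\]
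By \eqref{K},
\[
\bar D\dot P=-2KD\phi-2(\beta+Du)K\phi+2D(K\phi)=0.
\]
So $\dot P$ is holomorphic in $B_1$, with $\dot P(0)=0$. On $\de B_1$ we have $(r\de_r)^2\phi=0$. With $\omega=-\frac14\phi_r$ this gives
\[
\dot P=\big(\beta+\tfrac12u_r\big)\phi_r+i\phi_{r\theta}=4(2w_u-\kappa)\omega-4i\omega'\qquad\text{on }\de B_1.
\]
By Lemma \ref{L1}, $\omega$ solves \eqref{BOlin}, and Proposition \ref{lin} gives $\omega=cw_u'$ for some $c\in\R$. Thus $\phi-c\,\de_\theta u$ is an element of the kernel with zero normal derivative, and it vanishes by Lemma \ref{UC}. Conversely, $\de_\theta u$ is a nonzero element of the kernel.

\smallskip
\emph{Step 2: the parity of the index in $X_k$.} Consider in $X_k$ the compact perturbation of the identity
\[
T_\mu(u)=u-\mu(-\Delta)^{-1}(|x|^\alpha e^u).
\]
At a zero that is nondegenerate in $X_k$, its local Leray--Schauder degree is $(-1)^{\tilde m}$, where $\tilde m$ is the Morse index among functions with the symmetries of $X_k$.

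Let $0<\kappa<\min\{2k,\beta\}$. By Theorem \ref{T1}, the zeros of $T_\mu$ are $u_\pm$ and, if $\kappa>k$, the two functions $u_{k,\pm a}$ with $a>0$. They are bounded, locally uniformly in $\kappa$. So the total degree does not depend on $\kappa$.

By Lemma \ref{L4}, $\tilde m(u_+)=0$, while $\tilde m(u_-)=1$ for $\kappa<k$ and $\tilde m(u_-)=2$ for $\kappa>k$. In these cases $u_\pm$ are nondegenerate in $X_k$. By Step 1, $u_{k,\pm a}$ are nondegenerate in $X_k$ as well, since $\de_\theta u_{k,\pm a}$ is odd in $\theta$. They have the same $\tilde m$, because they are exchanged by the rotation of angle $\pi/k$, which preserves $X_k$. Comparing the degree on the two sides of $\kappa=k$, we get
\[
1-1=1+1+2(-1)^{\tilde m(u_k)}.
\]
Hence $\tilde m(u_k)$ is odd for $k<\kappa<\min\{2k,\beta\}$.

\smallskip
\emph{Step 3: the full index.} Parametrize the branch by $a\in[0,a_k^*)$, with $\kappa=k(1+a^2)/(1-a^2)$. The value $a=0$ corresponds to $u_-$ at $\mu=\mu_k$. Let $\lambda_j(a)$ be the eigenvalues of the linearized operator, in increasing order and with multiplicity, and let $\tilde\lambda_j(a)$ be those in the symmetry class of $X_k$. They are continuous in $a$, since the potential is continuous in $L^\infty(B_1)$. By Lemma \ref{L4},
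\begin{gather*}
\lambda_{2k-1}(0)<0=\lambda_{2k}(0)=\lambda_{2k+1}(0)<\lambda_{2k+2}(0),\\
\tilde\lambda_1(0)<0=\tilde\lambda_2(0)<\tilde\lambda_3(0).
\end{gather*}
For small $a>0$ we therefore have $\tilde m(u_k)\in\{1,2\}$. By Step 2, $\tilde m(u_k)=1$ and $\tilde\lambda_2(a)>0$. So $0$ and $\tilde\lambda_2(a)$ are two distinct eigenvalues of $L_{u_k}$ that tend to zero with $a$. They must be $\lambda_{2k}(a)$ and $\lambda_{2k+1}(a)$, in this order.

By Step 1, zero is a simple eigenvalue for every $a\in(0,a_k^*)$. Hence the set where $\lambda_{2k}(a)=0$ is open and closed in $(0,a_k^*)$. We have just seen that it is not empty, so it is the whole interval. Thus $m(u_k)=2k-1$ along the whole branch.
\end{proof}

\section{A result for the power nonlinearity}\label{S5}

Set $f_p(s)=(1+s/p)^p$. For $p\ge2$ and $s\ge0$ we have $s^2/4\le f_p(s)\le e^s$. Moreover $f_p\to\exp$ in $C^1_{loc}(\R)$ as $p\to\infty$. We first prove compactness, by the methods of \cite{FLN} and \cite{BM}.

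We use the following inequality of Brezis and Merle \cite{BM}. If $-\Delta v=h$ in a disc, $v=0$ on its boundary and $q\|h\|_{L^1}\le c<4\pi$, then $\int e^{q|v|}$ is bounded by a constant depending only on $c$ and on the disc. It implies that, for a fixed $h\in L^1$, $e^{|v|}\in L^q$ for every $q<\infty$.

\begin{lemma}\label{L5}
Fix $\mu>0$. Let $v_n$ solve \eqref{Pp} with $p=p_n\to\infty$. Then a subsequence converges in $C^1(\bar B_1)$ to a solution of \eqref{P}.
\end{lemma}

\begin{proof}
By elliptic regularity it suffices to bound a subsequence in $L^\infty$. Set $h_n=\mu|x|^\alpha f_{p_n}(v_n)$.

\smallskip
\emph{Step 1: the boundary.} Let $\phi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$ with weight $|x|^\alpha$. Testing the equation with $\phi_1$ and using $f_p(s)\ge s^2/4$, we get $\int h_n\phi_1\le C$. Testing with $1-|x|^2\le C\phi_1$ then gives $\|v_n\|_{L^1}\le C$.

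Let $\mathcal M(y)=(y+b)/(1+by)$ with $\alpha/(\alpha+4)<b<1$. The function $\tilde v_n=v_n\circ\mathcal M$ solves $-\Delta\tilde v_n=\mu Wf_{p_n}(\tilde v_n)$ in $B_1$, where $W=|\mathcal M|^\alpha|\mathcal M'|^2$. At the boundary point $y=1$,
\[
\nabla\log W=\Big(\frac{\alpha-(\alpha+4)b}{1+b},\,0\Big)
\]
points into the disc. Hence there are $\delta>0$ and an arc $E$ of unit vectors around $(1,0)$ such that $\de_eW<0$ in $\{y\in\bar B_1:y\cdot e\ge1-2\delta\}$ for all $e\in E$. By the method of moving planes \cite{BN}, $\de_e\tilde v_n\le0$ in the cap $\{y\in B_1:y\cdot e>1-\delta\}$.

After shrinking $E$, for $y$ in a fixed neighbourhood of $1$ we obtain $\tilde v_n(y)\le\tilde v_n(y-se)$ for all $e\in E$ and $0<s<\delta/2$. Averaging over this sector gives $\tilde v_n(y)\le C$. Since \eqref{Pp} is invariant under rotations, $v_n\le C$ in a fixed neighbourhood of $\de B_1$. It follows that $\int h_n\le C$.

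\smallskip
\emph{Step 2: the points other than the origin.} Along a subsequence, $h_n\,dx$ converges weakly to a measure $\nu$, and $v_n$ converges in $L^1$ and almost everywhere to the Green potential $v$ of $\nu$. By Fatou's lemma $|x|^\alpha e^v\in L^1(B_1)$. Near any $x_0\in B_1$ we have
\[
v\ge-\frac{\nu(\{x_0\})}{2\pi}\log|x-x_0|-C.
\]
Hence $\nu(\{x_0\})<4\pi$ for $x_0\ne0$, and $\sigma:=\nu(\{0\})<4\pi\beta$.

Suppose $\nu(\{x_0\})<4\pi$. In a small disc around $x_0$, split $v_n$ into the Green potential of $h_n$ and a harmonic function. The Brezis--Merle inequality and the $L^1$ bound show that $e^{v_n}$ is bounded in $L^q$ near $x_0$ for some $q>1$. Since $h_n\le\mu e^{v_n}$, the sequence $v_n$ is bounded near $x_0$. Thus $v_n\to v$ in $C^1_{loc}(\bar B_1\setminus\{0\})$, and it remains to prove that $\sigma=0$.

\smallskip
\emph{Step 3: the origin.} Write $v=-\frac\sigma{2\pi}\log r+\hat v$. Then
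\[
-\Delta\hat v=\mu r^{\alpha-\sigma/(2\pi)}e^{\hat v}\in L^1(B_1),\qquad\hat v=0\ \text{ on }\de B_1.
\]
So $e^{\hat v}\in L^q$ for all $q<\infty$. As $\alpha-\sigma/(2\pi)>-2$, we get $\hat v\in W^{2,q}$ for some $q>1$. In particular $\hat v\in H^1\cap L^\infty$.

The primitive $\tilde f_p(s)=\frac p{p+1}(1+s/p)^{p+1}$ of $f_p$ satisfies $\tilde f_p\ge\frac p{p+1}f_p$ for $s\ge0$. The Pohozaev identity in $B_r$ gives
\[
2\beta\mu\int_{B_r}|x|^\alpha\tilde f_{p_n}(v_n)\le\mu r^{1+\alpha}\int_{\de B_r}\tilde f_{p_n}(v_n)+\frac r2\int_{\de B_r}(\de_rv_n)^2.
\]
Let $n\to\infty$, and then let $r\to0$ along a sequence for which $r\int_{\de B_r}|\nabla\hat v|^2\to0$. We obtain $2\beta\sigma\le\sigma^2/(4\pi)$. Since $\sigma<4\pi\beta$, this forces $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $\kappa\notin\N$, the solutions $u_\pm$ are nondegenerate by Lemma \ref{L4}. By Theorem \ref{T2}, each $u_k$ is nondegenerate in $X_k$. Apply the implicit function theorem, with parameter $1/p$, in the space of radial functions and in $X_k$ respectively. For large $p$ this gives solutions of \eqref{Pp} that converge to $u_\pm$ and to $u_k$; they are positive by the maximum principle.

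For the solution close to $u_k$, the eigenvalues of the linearized operator converge to those of $L_{u_k}$. Only the $2k$-th tends to zero, and it equals zero because of the rotation invariance. So the Morse index is $2k-1$.

Suppose there were further solutions, not rotations of these, along a sequence $p_n\to\infty$. By Lemma \ref{L5} and Theorem \ref{T1}, after rotating and passing to a subsequence we would have two solutions $v_n$ and $v_n^*$ of \eqref{Pp}, not rotations of each other, with the same limit $u\in\{u_\pm,u_k\}$. Rotate each of them so as to minimize its $L^2$ distance from $u$. Then both still converge to $u$, and both are orthogonal to $\de_\theta u$ in $L^2$.

By elliptic estimates, a subsequence of $(v_n-v_n^*)/\|v_n-v_n^*\|_{L^\infty}$ converges uniformly to a nonzero element of $\ker L_u$ that is orthogonal to $\de_\theta u$. This contradicts Lemma \ref{L4} if $u=u_\pm$, and Theorem \ref{T2} if $u=u_k$.
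\end{proof}

\end{document}
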